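\documentclass[reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ham}{ham}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Poisson spectra of Jacobian brackets by counting derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Jordan and Oh describing the Poisson prime ideals of $\C[x_1,\dots,x_n]$ for the Jacobian bracket attached to $n-2$ rational functions. It consists in showing that two hamiltonians form a basis for a space of derivations of a residue field. The Poisson primitive ideals and the Poisson Dixmier-Moeglin equivalence are then recovered.
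\end{abstract}

\maketitle

In \cite{JO}, Jordan and Oh extended their work \cite{JoOh} on three indeterminates to the algebra $A=\C[x_1,\dots,x_n]$, $n\geq 3$, with the Poisson bracket
\[
\{f,g\}=(t_1\cdots t_{n-2})^2\Jac(f,g,s_1/t_1,\dots,s_{n-2}/t_{n-2}),
\]
where $s_i,t_i\in A$. They work in finitely many localizations $A_\gamma$ of $A$. Each contains a Poisson central polynomial subalgebra $C_\gamma$ whose $i$th generator is $s_i/t_i$ or $t_i/s_i$. Their main result \cite[Theorem 2.19]{JO} says that primes of $A_\gamma$ minimal over ideals extended from $C_\gamma$ are Poisson and that, conversely, a Poisson prime $Q$ modulo which the bracket is non-zero has the same height as $Q\cap C_\gamma$ and is minimal over $(Q\cap C_\gamma)A_\gamma$.

The purpose of this paper is to give a simpler proof of that theorem. Its substance is the equality of heights. In \cite{JO} this is split into two inequalities, one approached through Noether normalization and the other by contradiction, through the algebraic closedness of rings of constants. We replace both arguments by one observation. Let $K\subseteq L$ be the residue fields of $Q\cap C_\gamma$ and $Q$, and suppose that $\{y,z\}\notin Q$. Then evaluation at $y$ and $z$ is an isomorphism
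\[
\Der_K(L)\longrightarrow L^2.
\]
It is injective by the chain rule and surjective because of the hamiltonians of $y$ and $z$. Thus $\trdeg_K L=2$, and this is the equality of heights. The argument also repairs a step in the earlier proof, see Remark~\ref{compare}. All comments on \cite{JO}, and all numbers cited from it, refer to the arXiv text of December 2012; we have not compared that text with the journal version.

The geometry behind the observation is familiar: where a Jacobian bracket is non-zero, the hamiltonian vector fields span the tangent planes to the common level sets of the functions defining it. The symplectic leaves of such brackets are discussed by Odesskii and Rubtsov \cite{OR}. When the defining functions are polynomials, Luo, Wang and Wu \cite{LWW} use those leaves, together with results of Brown and Gordon \cite{BG}, to obtain the Poisson Dixmier-Moeglin equivalence. Here the tangent space is computed at the generic point of an arbitrary Poisson prime with non-zero bracket, so that all such primes are treated at once and no leaves are needed. We know of no earlier proof of the theorem on Poisson primes, for general $n$, other than that of Jordan and Oh.

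Section 1 contains the chain rule lemma, which also gives a quick proof of the Jacobi identity. The main theorem is proved in Section 2, where the only results quoted are two textbook formulae for transcendence degree. In Section 3 we deduce the other principal result of Jordan and Oh, \cite[Theorem 3.4]{JO}, on Poisson primitive ideals and the Poisson Dixmier-Moeglin equivalence. The deductions made from the equality of heights follow \cite{JO} in outline, but no result of \cite{JoOh} or \cite{JO} is assumed.

\section{Poisson brackets}

\begin{defn}
A \emph{Poisson bracket} on a commutative $\C$-algebra $R$ is a Lie bracket $\{-,-\}$ for which each \emph{hamiltonian} $\ham(r)=\{r,-\}$, $r\in R$, is a derivation of $R$. With such a bracket, $R$ is a \emph{Poisson algebra}. An element $r$ is \emph{Poisson central} if $\ham(r)=0$.
\end{defn}

\begin{notn}
Throughout, $n\geq3$, $A=\C[x_1,\dots,x_n]$ and $B=\Frac A$, where $\Frac$ denotes the field of fractions. For $b\in B$, put $\partial_jb=\partial b/\partial x_j$ and $\nabla b=(\partial_1b,\dots,\partial_nb)$. The determinant with rows $\nabla b_1,\dots,\nabla b_n$ is written $\Jac(b_1,\dots,b_n)$.
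\end{notn}

\begin{lem}\label{chain}
Let $R\subseteq B$ be a localization of $A$, let $Q$ be a prime ideal of $R$ and write $\ov b$ for the image of $b\in R$ in $L=\Frac(R/Q)$. Suppose that $b_1,\dots,b_n\in R$ and that $\Jac(b_1,\dots,b_n)\notin Q$. Then any $\C$-derivation $D$ of $L$ that vanishes on $\ov{b_1},\dots,\ov{b_n}$ is zero.
\end{lem}

\begin{proof}
By the chain rule, $0=D(\ov{b_i})=\sum_j\ov{\partial_jb_i}\,D(\ov{x_j})$ for each $i$. The matrix $(\ov{\partial_jb_i})$ is invertible over $L$, so $D$ vanishes on the generators $\ov{x_1},\dots,\ov{x_n}$ of the field $L$.
\end{proof}

The next result is well known, see \cite{OR} or \cite[Theorem 1.4]{JO}. The proof uses the standard device of regarding the Jacobi expression as a derivation in each argument.

\begin{thm}\label{PB}
For any $a,f_1,\dots,f_{n-2}\in B$, the formula
\[\{f,g\}=a\Jac(f,g,f_1,\dots,f_{n-2})\]
defines a Poisson bracket on $B$.
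\end{thm}

\begin{proof}
The bracket is alternating, is a derivation in each argument and vanishes when either argument is some $f_i$. We may assume that $\{y,z\}\neq0$ for some $y,z\in B$. The expression
\[J(f,g,h)=\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}\]
is alternating, and $J(f,g,-)=[\ham(f),\ham(g)]-\ham(\{f,g\})$ is a derivation that kills every $f_i$. By Lemma~\ref{chain}, with $R=B$ and $Q=0$, this derivation is zero as soon as it kills $y$ and $z$. This gives first $J(y,z,-)=0$, then $J(y,g,-)=J(z,g,-)=0$ for all $g$, and finally $J(f,g,-)=0$ for all $f$ and $g$.
\end{proof}

\section{Poisson spectra}

\begin{defns}
An ideal $I$ of a Poisson algebra $R$ is \emph{Poisson} if $\{R,I\}\subseteq I$. The bracket then passes to $R/I$. It also extends, by the quotient rule, to any localization, and Poisson ideals extend to Poisson ideals. All our algebras are noetherian, so we may take a \emph{Poisson prime} ideal to mean a prime ideal that is Poisson. In the terminology of \cite{JO}, a Poisson ideal is \emph{residually null} if it contains $\{R,R\}$ and is \emph{proper} otherwise. Note that a Poisson ideal contained in a proper Poisson ideal is itself proper.
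\end{defns}

The following lemma is classical, see \cite[3.3.3]{Dix}.

\begin{lem}\label{minimal}
In a Poisson algebra $R$, a prime ideal $Q$ that is minimal over a Poisson ideal $I$ is Poisson.
\end{lem}

\begin{proof}
Let $b\in Q$ and let $D$ be a hamiltonian. As $QR_Q$ is the radical of $IR_Q$, we have $cb^m\in I$ for some $c\in R\setminus Q$ and $m\geq1$. By the Leibniz rule,
\[D^m(cb^m)\equiv m!\,c\,D(b)^m \pmod{bR}.\]
The left side lies in $I\subseteq Q$, so $D(b)\in Q$.
\end{proof}

\begin{notn}\label{setup}
From now on, fix non-zero $s_1,t_1,\dots,s_{n-2},t_{n-2}\in A$ and give $B$ the bracket of Theorem~\ref{PB} with $f_i=s_i/t_i$ and $a=(t_1\cdots t_{n-2})^2$. Then $\{f,g\}$ is the determinant with rows $\nabla f,\nabla g,E_1,\dots,E_{n-2}$, where
\begin{equation}\label{rows}
E_i=t_i\nabla s_i-s_i\nabla t_i=t_i^2\nabla(s_i/t_i)=-s_i^2\nabla(t_i/s_i).
\end{equation}
Each $E_i$ has entries in $A$, so $A$ is a Poisson subalgebra of $B$. As in \cite{JO}, the $f_i$ are taken to be algebraically independent over $\C$; otherwise their gradients are linearly dependent over $B$ and the bracket is zero. We do not need $s_i$ and $t_i$ to be coprime.

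A \emph{dense} sequence is a sequence $\gamma=((\gamma_i,\delta_i))_{1\leq i\leq n-2}$ whose terms belong to $\{(1,0),(0,1),(1,1)\}$. Given such a sequence, let $A_\gamma$ be obtained from $A$ by inverting the $s_i$ with $\gamma_i=1$ and the $t_i$ with $\delta_i=1$. Put $v_i=s_i/t_i$ if $\delta_i=1$ and $v_i=t_i/s_i$ if $\delta_i=0$. Then $C_\gamma=\C[v_1,\dots,v_{n-2}]$ is a polynomial subalgebra of $A_\gamma$ in $n-2$ indeterminates. By \eqref{rows}, there is a unit $u$ of $A_\gamma$ such that
\begin{equation}\label{local}
\{f,g\}=u\Jac(f,g,v_1,\dots,v_{n-2})\quad\text{for all }f,g\in A_\gamma.
\end{equation}
In particular, the elements of $C_\gamma$ are Poisson central.
\end{notn}

\begin{notn}
Let $P$ be a proper Poisson prime ideal of $A$. For no $i$ can $P$ contain both $s_i$ and $t_i$, since it would then contain the entries of $E_i$ and hence every bracket. So there is a dense sequence $\gamma=\gamma(P)$ with $\gamma_i=1\Leftrightarrow s_i\notin P$ and $\delta_i=1\Leftrightarrow t_i\notin P$. The ideal $PA_\gamma$ is a proper Poisson prime of $A_\gamma$ that contracts to $P$ and has the same height and residue field as $P$.
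\end{notn}

The residually null Poisson primes of $A$ are just the primes containing all the $\{x_i,x_j\}$. It therefore remains to describe the proper Poisson primes of the algebras $A_\gamma$. We shall use two standard formulae. If $K\subseteq L$ is a finitely generated extension of fields of characteristic zero and $\Der_K(L)$ is the $L$-vector space of derivations of $L$ that vanish on $K$ then, by \cite[Theorem 16.14]{Eis},
\begin{equation}\label{der}
\dim_L\Der_K(L)=\trdeg_KL.
\end{equation}
If $Q$ is a prime ideal of an affine domain $R$ over $\C$ then, by \cite[Corollaries 14.29 and 14.32]{Sha},
\begin{equation}\label{dim}
\hgt Q=\trdeg_\C\Frac R-\trdeg_\C\Frac(R/Q).
\end{equation}

\begin{thm}[{\cite[Theorem 2.19]{JO}}]\label{main}
Let $\gamma$ be a dense sequence and let $Q$ be a prime ideal of $A_\gamma$.
\begin{enumerate}
\item If $Q$ is minimal over $IA_\gamma$ for some ideal $I$ of $C_\gamma$ then $Q$ is Poisson.
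\item If $Q$ is Poisson and proper then $\hgt Q=\hgt(Q\cap C_\gamma)$.
\item If $Q$ is Poisson and proper then it is minimal over $(Q\cap C_\gamma)A_\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The ideal $IA_\gamma$ is generated by Poisson central elements, so it is Poisson and Lemma~\ref{minimal} applies.

(2) Let $L=\Frac(A_\gamma/Q)$ and let $K=\C(\ov{v_1},\dots,\ov{v_{n-2}})\subseteq L$, which is the field of fractions of $C_\gamma/(Q\cap C_\gamma)$. Choose $y,z\in A_\gamma$ with $c:=\ov{\{y,z\}}\neq0$ and consider the $L$-linear map
\[
\Der_K(L)\longrightarrow L^2,\qquad D\longmapsto(D(\ov y),D(\ov z)).
\]
By \eqref{local}, $\Jac(y,z,v_1,\dots,v_{n-2})\notin Q$, so the map is injective by Lemma~\ref{chain}. It is surjective because $\ham(\ov y)$ and $\ham(\ov z)$ vanish on $K$ and are sent to $(0,c)$ and $(-c,0)$. Hence $\trdeg_KL=2$ by \eqref{der} and, by \eqref{dim},
\[
\hgt Q=n-\trdeg_\C L=(n-2)-\trdeg_\C K=\hgt(Q\cap C_\gamma).
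\]

(3) Choose a prime $Q'\subseteq Q$ minimal over $(Q\cap C_\gamma)A_\gamma$. It is Poisson by (1), it is proper because $Q$ is, and $Q'\cap C_\gamma=Q\cap C_\gamma$. By (2), $\hgt Q'=\hgt Q$, so $Q'=Q$.
\end{proof}

\begin{rem}\label{compare}
The argument for $\hgt Q\geq\hgt(Q\cap C_\gamma)$ in \cite{JO} adjoins two elements to a Noether normalization of $C_\gamma$, so that $A_\gamma$ is algebraic over the resulting subalgebra, and infers that it remains algebraic modulo $Q$. However an algebraic relation can become trivial modulo $Q$. The examples below show that the two elements must be chosen with reference to $Q$ and that, if $Q$ is not proper, no choice need work. The condition $\{y,z\}\notin Q$ supplies a correct choice and gives the opposite inequality at the same time.
\end{rem}

\begin{example}
Take $n=4$, $s_1=x_1x_4-x_2x_3$, $t_1=1$, $s_2=x_2$ and $t_2=x_3$. This gives the semiclassical limit of $2\times2$ quantum matrices, the running example in \cite{JO}. Let $\gamma=((0,1),(0,1))$, so that $A_\gamma=A[x_3^{-1}]$, $v_1=s_1$ and $v_2=x_2/x_3$. Since $x_2=v_2x_3$ and $x_1x_4=v_1+v_2x_3^2$, the algebra $A_\gamma$ is algebraic over $C_\gamma[x_1,x_3]$. The prime $Q=x_1A_\gamma+x_2A_\gamma$ is minimal over $v_1A_\gamma+v_2A_\gamma$, so it is Poisson. Here $K=\C$, and $L=\C(\ov{x_3},\ov{x_4})$ is not algebraic over $K(\ov{x_1},\ov{x_3})$. Correspondingly, $\{x_1,x_3\}=x_1x_3\in Q$. On the other hand $\{x_3,x_4\}=x_3x_4\notin Q$, so $Q$ is proper and the proof of Theorem~\ref{main} applies with $y=x_3$ and $z=x_4$.
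\end{example}

\begin{example}\label{blowup}
Take $n=4$, $s_1=x_1$, $s_2=x_1x_2$, $t_1=t_2=1$ and $\gamma=((0,1),(0,1))$, so that $A_\gamma=A$. Then $x_1$ and $x_2$ are Poisson central and $\{x_3,x_4\}=x_1$. The residually null Poisson prime $x_1A$ has height one, but it contains $v_1$ and $v_2$, so its intersection with $C_\gamma$ has height two. The same behaviour is seen in \cite[Example 2.24]{JO}.
\end{example}

\section{Poisson primitive spectra}

\begin{defns}
Let $R$ be an affine Poisson algebra over $\C$. An ideal of $R$ is \emph{Poisson primitive} if it is the largest Poisson ideal inside some maximal ideal. Such an ideal is prime, by Lemma~\ref{minimal}. A Poisson prime $P$ is \emph{rational} if every Poisson central element of $\Frac(R/P)$ lies in $\C$. It is \emph{locally closed} if some element of $R\setminus P$ belongs to every Poisson prime strictly containing $P$. In any such $R$, by \cite[1.7(i) and 1.10]{Oh} or \cite[Proposition 1.2]{Good},
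\begin{equation}\label{general}
\text{locally closed}\ \Longrightarrow\ \text{Poisson primitive}\ \Longrightarrow\ \text{rational}.
\end{equation}
The \emph{Poisson Dixmier-Moeglin equivalence} holds for $R$ if the three properties coincide. It fails for some affine Poisson algebras \cite{BLLM}.
\end{defns}

\begin{notn}
By a \emph{fibre ideal} of $A$ we mean an ideal
\[\sum_{i=1}^{n-2}(\lambda_is_i-\mu_it_i)A,\qquad(\lambda_i,\mu_i)\in\C^2\setminus\{(0,0)\}.\]
For $p\in\C^n$, let $M_p$ be the maximal ideal of polynomials vanishing at $p$.
\end{notn}

\begin{lem}\label{points}
Let $p\in\C^n$ and put $g_i=t_i(p)s_i-s_i(p)t_i$. Then $M_p$ is Poisson if and only if the vectors $(\nabla g_1)(p),\dots,(\nabla g_{n-2})(p)$ are linearly dependent.
\end{lem}

\begin{proof}
As $A=\C+M_p$, the ideal $M_p$ is Poisson if and only if $\{f,g\}(p)=0$ for all $f,g\in A$. Now $\{f,g\}(p)$ is a determinant whose first two rows can be prescribed arbitrarily and whose other rows are $E_i(p)=(\nabla g_i)(p)$.
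\end{proof}

\begin{rem}
In \cite[Lemma 3.2]{JO} this criterion is divided into three cases: $s_i(p)=t_i(p)=0$ for some $i$; the $g_i$ are algebraically dependent; $p$ is singular on $g_1=\dots=g_{n-2}=0$. Each of the first two implies the condition in Lemma~\ref{points}. The third should be understood as that condition, which is how it is used there. For instance, in Example~\ref{blowup}, $M_0$ is Poisson although $g_1=x_1$ and $g_2=x_1x_2$ define a smooth hyperplane.
\end{rem}

\begin{lem}\label{fibre}
Let $I$ be a fibre ideal of $A$.
\begin{enumerate}
\item The ideal $I$ and all primes minimal over it are Poisson.
\item Every proper Poisson prime $P$ containing $I$ has height $n-2$, is minimal over $I$ and is locally closed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $h=\lambda_is_i-\mu_it_i$ be one of the generators of $I$. Choose $\alpha,\beta\in\C$ with $\alpha\mu_i+\beta\lambda_i=1$ and put $k=\alpha s_i+\beta t_i$. Then $E_i=k\nabla h-h\nabla k$. For $g\in A$, the determinant $\{h,g\}$ has first row $\nabla h$, so its row $E_i$ can be replaced by $-h\nabla k$. Thus $\{h,g\}\in hA$. Hence $I$ is Poisson and Lemma~\ref{minimal} applies.

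(2) Let $\gamma=\gamma(P)$. Dividing the $i$th generator of $I$ by $t_i$ or $s_i$, we see that $PA_\gamma$ contains $\lambda_iv_i-\mu_i$ or $\lambda_i-\mu_iv_i$. This element is neither zero nor a unit, so it has degree one in $v_i$. Therefore $PA_\gamma\cap C_\gamma$ is a maximal ideal of $C_\gamma$ and, by Theorem~\ref{main}(2), $\hgt P=n-2$.

Consequently there are no strict inclusions between proper Poisson primes containing $I$. A prime inside $P$ and minimal over $I$ is Poisson, by (1), and proper, so it equals $P$. A Poisson prime strictly containing $P$ must be residually null, so any bracket $\{y,z\}\notin P$ belongs to all such primes. Thus $P$ is locally closed.
\end{proof}

\begin{thm}[{\cite[Theorem 3.4]{JO}}]
For a Poisson prime ideal $P$ of $A$, the following are equivalent:
\begin{enumerate}
\item $P$ is locally closed;
\item $P$ is Poisson primitive;
\item $P$ is rational;
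\item either $P=M_p$ for a point $p$ satisfying the condition in Lemma~\ref{points}, or $P$ is proper and minimal over a fibre ideal.
\end{enumerate}
In particular, the Poisson Dixmier-Moeglin equivalence holds for $A$.
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are \eqref{general}. The implication (4)$\Rightarrow$(1) is trivial for a maximal ideal and otherwise follows from Lemma~\ref{fibre}(2).

Suppose that $P$ is rational. If $P$ is residually null then all of $\Frac(A/P)$ is Poisson central, so $A/P=\C$ and Lemma~\ref{points} applies. If $P$ is proper, let $\gamma=\gamma(P)$. The image of each $v_i$ in $\Frac(A/P)$ is Poisson central, so it is a scalar $\alpha_i$, and $P$ contains $s_i-\alpha_it_i$ or $t_i-\alpha_is_i$. Thus $P$ contains a fibre ideal, over which it is minimal by Lemma~\ref{fibre}(2). This proves (3)$\Rightarrow$(4).
\end{proof}

\end{document}
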